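\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\Kl}{\mathrm{Kl}}

\allowdisplaybreaks[3]

\begin{document}

\title{Additive Energy of Modular Roots and Inverses\\ for Smooth Square-Full Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the conjectured bound for the additive energy of the modular square roots, and of the modular inverses, of an arbitrary interval, when the modulus is odd, square-full and free of large prime factors. Other monomials are treated in the same way, and for powers of a fixed prime only one logarithm is lost. For these moduli we then obtain the saving $q^{-1/8}$ in bilinear forms with Kloosterman sums of length $q^{1/2}$.
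\end{abstract}

\section{Introduction}

\subsection{Additive energy of modular roots and inverses}

Taking square roots or inverses modulo $q$ is expected to destroy the additive structure of an interval. A standard way to measure this is to count the solutions of
\begin{equation}\label{energy}
y_1+y_2\equiv y_3+y_4\pmod q
\end{equation}
in the resulting set of residues. The number of solutions is called the additive energy of the set. For the square roots of $j,2j,\ldots,Nj$, where $(j,q)=1$ and $N\leqslant q$, the energy is conjectured to be
\begin{equation}\label{conjecture}
\ll\left(\frac{N^4}q+N^2\right)q^\varepsilon.
\end{equation}
The two terms correspond to random and to diagonal solutions, and they meet at the critical length $N=q^{1/2}$. The conjecture is stated for primes by Kerr, Shkredov, Shparlinski and Zaharescu \cite{KSSZ}, and for all moduli by Baier \cite[Hypothesis 5]{Baier1}.

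This energy was introduced by Dunn, Kerr, Shparlinski and Zaharescu \cite{DKSZ} in their work on Sali\'e sums, and Shkredov, Shparlinski and Zaharescu \cite{SSZ} proved \eqref{conjecture} for almost all primes $q$. For an individual prime the bound of \cite{KSSZ} is
\begin{equation}\label{known}
\ll\left(\frac{N^{7/2}}{q^{1/2}}+N^2\right)q^\varepsilon,
\end{equation}
and for general moduli Baier \cite{Baier2} obtained an estimate with $N^5/q$ as the first term. For the inverses of $1,\ldots,N$, the bound \eqref{known} goes back to Heath-Brown \cite{HB78}. These estimates for individual moduli give \eqref{conjecture} for $N\leqslant q^{1/3}$, but at the critical length they give at best $N^{5/2}$ in place of $N^2$.

The situation over the real numbers is better. Robert and Sargos \cite[Theorem 2]{RS} showed that, for fixed $\alpha\neq0,1$, the inequality
\[\left|n_1^\alpha+n_2^\alpha-n_3^\alpha-n_4^\alpha\right|\leqslant\delta N^\alpha\]
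has $\ll(\delta N^4+N^2)\,N^\varepsilon$ solutions with $N<n_i\leqslant2N$.

A closely related problem is to estimate bilinear forms in the normalised Kloosterman sums
\[\Kl_k(n;q)=q^{-(k-1)/2}\sums_{x_1,\ldots,x_{k-1}\bmod q}
e\!\left(\frac{x_1+\ldots+x_{k-1}+n\,\overline{x_1\cdots x_{k-1}}}q\right),\]
especially when both variables have length $q^{1/2}$. In this range Kowalski, Michel and Sawin \cite{KMS} saved $q^{-1/64}$ for prime $q$. For $k=2$, Blomer and Pascadi \cite{BP} have saved $q^{-1/32}$ for all moduli. When $q$ factors suitably, the saving $q^{-1/12}$ is due to Blomer and Mili\'cevi\'c \cite{BM} (see also \cite{MQW}), and for other factorisations to Pascadi \cite{Pascadi}. It is remarked in \cite{BM} that $p$-adic exponent pairs improve this slightly for high prime powers. For such moduli, small savings are also known in much shorter ranges \cite{LSZ}.

\subsection{What we prove in this paper}

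We prove \eqref{conjecture} for odd square-full moduli without large prime factors. The argument passes back and forth between different monomials, so we treat all of them together.

Fix coprime non-zero integers $a\neq b$, and let $q$ be coprime to $ab(a-b)$. This product is even, so $q$ is odd. For $u\in(\mathbb Z/q\mathbb Z)^\times$ and an interval $I$ of integers, put
\[X(I,u;q)=\left\{(n,x)\in I\times(\mathbb Z/q\mathbb Z)^\times:n\equiv u\,x^b\ (\mathrm{mod}\ q)\right\}.\]
Let $E(I,u;q)$ be the number of quadruples of elements $(n_i,x_i)\in X(I,u;q)$ for which
\[x_1^a+x_2^a\equiv x_3^a+x_4^a\pmod q.\]
The pairs $(a,b)=(-1,1)$, $(1,k)$ and $(k,1)$ give the energies of inverses, $k$th roots and $k$th powers, respectively. Throughout, $q_0$ is the product of the primes dividing $q$, and $P\geqslant1$ is any upper bound for these primes. Our main result is the following.

\begin{theorem}\label{main}
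Let $q$ be square-full and coprime to $ab(a-b)$. Then, for every $u\in(\mathbb Z/q\mathbb Z)^\times$ and every interval $I$ of $N$ integers,
\[E(I,u;q)=\frac{q_0}q\,E(I,u;q_0)+O\!\left(P^2\,N^2\,q^\varepsilon\right).\]
In particular,
\[E(I,u;q)\ll\left(\frac{N^4}q+P^2\,N^2\right)q^\varepsilon.\]
\end{theorem}

\noindent
The conjecture in \cite{Baier1} also counts square roots which are not coprime to $q$. These can be included.

\begin{corollary}\label{roots}
Let $q$ be odd and square-full, let $(j,q)=1$, and let $1\leqslant N\leqslant q$. Then the set of all square roots of $j,2j,\ldots,Nj$ modulo $q$ has additive energy $\ll(N^4/q+P^2N^2)\,q^\varepsilon$.
\end{corollary}

\noindent
Thus, for given $\varepsilon$, the bound \eqref{conjecture} holds for all $N$ as soon as $q$ is odd and square-full with no prime factor above $q^{\varepsilon/4}$. This covers all sufficiently high powers of odd integers, and a positive proportion of all squares. We do not prove the conjecture for general moduli, and the method gives nothing when $q$ is prime or square-free.

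For powers of a fixed prime, the factor $q^\varepsilon$ can be replaced by a single logarithm.

\begin{theorem}\label{logarithm}
Let $q=p^r$, where $r\geqslant1$ and $p$ is a prime not dividing $ab(a-b)$. Then, for every $u\in(\mathbb Z/q\mathbb Z)^\times$ and every interval $I$ of $N$ integers,
\[E(I,u;q)\ll_p\frac{N^4}q+N^2\log q.\]
For $(a,b)=(2,1)$ the factor $\log q$ is best possible.
\end{theorem}

The error term in Theorem \ref{main} is a fourth moment of exponential sums. For inverses, it shows that the square-root cancellation predicted by Hooley's Hypothesis $R^*$ \cite{Hooley} holds in fourth mean for our moduli.

\begin{corollary}\label{hooley}
Let $q>1$ be odd and square-full, and let $I$ be an interval of $N$ integers. Then
\[\sums_{t\bmod q}\Biggl|\sum_{\substack{n\in I\\(n,q)=1}}e\!\left(\frac{t\,\overline n}q\right)\Biggr|^4\ll P^2\,N^2\,q^{1+\varepsilon}.\]
\end{corollary}

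We also get a result on binary additive congruences.

\begin{corollary}\label{binary}
Let $a\neq0,1$ be an integer, let $q$ be square-full and coprime to $a(a-1)$, and let $I$ be an interval of $N$ integers. Consider the residues $\lambda$ modulo $q$ for which $x^a+y^a\equiv\lambda\pmod{q_0}$ is soluble in units. All but $O(P^2\,q^{2+\varepsilon}\,N^{-2})$ of them are of the form $m^a+n^a$, with $m,n\in I$ coprime to $q$.
\end{corollary}

\noindent
For $a=-1$ the local condition always holds. Hence almost every residue is a sum of two inverses from any given interval of length $P\,q^{1/2+\varepsilon}$. The exponent $1/2$ cannot be lowered, since there are only $N^2$ pairs $(m,n)$.

Finally, Theorem \ref{main} gives the following estimate for bilinear forms.

\begin{theorem}\label{bilinear}
Let $k\geqslant2$, let $q$ be square-full and coprime to $k(k-1)$, and let $(c,q)=1$. Let $I$ and $J$ be intervals of $M\leqslant q$ and $N\leqslant q$ integers, respectively. Then, for all complex $\alpha_m$ and $\beta_n$,
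\begin{multline*}
\sum_{m\in I}\sum_{n\in J}\alpha_m\,\beta_n\,\Kl_k(cmn;q)\\
\ll q^\varepsilon\left\|\alpha\right\|\left\|\beta\right\|(MN)^{1/2}
\left(M^{-1/4}+N^{-1/4}+\frac{P^{1/2}\,q^{1/8}}{(MN)^{1/4}}\right).
\end{multline*}
\end{theorem}

\noindent
When $P=q^{o(1)}$ and $M=N\asymp q^{1/2}$, this saves $q^{-1/8+o(1)}$ over the trivial bound. The Cauchy--Schwarz inequality would give the same saving if one assumed square-root cancellation in all the off-diagonal sums $\sum_{m\in I}\Kl_k(cmn_1;q)\,\overline{\Kl_k(cmn_2;q)}$.

The proof of Theorem \ref{main} alternates between two steps. Replacing $q$ by a divisor can essentially only increase the energy, and after this Poisson summation leads to the energy of a shorter interval for the pair $(a,a-b)$. This plan is an arithmetic version of the iteration of Robert and Sargos \cite{RS}, and a recursion of the same kind underlies Heath-Brown's quadratic large sieve \cite{HB95}. The $p$-adic form of van der Corput's $B$-process was developed by Mili\'cevi\'c \cite{Milicevic}. What has to be added here is a treatment, without loss, of the primes which divide the denominator of a frequency at most once. For Theorem \ref{logarithm} we arrange both steps so that they hold with constant $1$. The passage from energies to bilinear forms is a variant of the double large sieve, as used in \cite{FI, DKSZ}.

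\section{Notation}

Implied constants may depend on $a$, $b$, $k$ and $\varepsilon$, and any further dependence is shown by a subscript. The letter $\varepsilon$ stands for an arbitrarily small positive number which can change from line to line. We write $e(x)=e^{2\pi ix}$, and $\left\|\cdot\right\|$ is the $\ell^2$-norm or the corresponding operator norm.

An interval is a finite non-empty set of consecutive integers. A positive integer is square-full if it is divisible by the square of each of its prime factors, so that $1$ is square-full. The square-full part of $n$ is the product of the prime powers $p^r\,\|\,n$ with $r\geqslant2$. A star on a sum restricts the variables to units, $\overline x$ is the inverse of $x$ to the relevant modulus, and $\bigl(\frac\cdot q\bigr)$ is the Jacobi symbol. We put $\epsilon_q=1$ if $q\equiv1\pmod4$ and $\epsilon_q=i$ if $q\equiv3\pmod4$. The divisor bound, and the bound $C^{\omega(q)}\ll_Cq^\varepsilon$ for the number $\omega(q)$ of prime factors of $q$, are used without comment.

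When the pair $(a,b)$ has to be specified, it is written as a subscript. For real $N\geqslant1$, we let $E_{a,b}(N;q)$ be the maximum of $E_{a,b}(I,u;q)$ over all units $u$ and all intervals $I$ of at most $N$ integers.

\section{Basic properties of the energies}

We call $(a,a-b)$ the dual of the pair $(a,b)$. It again consists of distinct coprime non-zero integers, its own dual is $(a,b)$, and the product $ab(a-b)$ is the same for both pairs. In this section $q$ is any modulus coprime to this product, and $I$ has $N$ elements.

Since $q$ is odd, a congruence $x^\ell\equiv y\pmod q$ with $\ell\neq0$ has at most $\left|\ell\right|^{\omega(q)}$ solutions in units. Thus each $n$ occurs in $O(q^\varepsilon)$ elements of $X(I,u;q)$, and each value of $x^a$ comes from $O(q^\varepsilon(1+N/q))$ elements. This gives the trivial bound
\begin{equation}\label{trivial}
E(I,u;q)\ll q^\varepsilon\,N^3\left(1+\frac Nq\right).
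\end{equation}
If $d\mid q$, then the reduction map $X(I,u;q)\to X(I,u;d)$ takes solutions to solutions and has fibres of size $O(q^\varepsilon)$. Therefore
\begin{equation}\label{monotone}
E(I,u;q)\ll q^\varepsilon\,E(I,u;d).
\end{equation}
If moreover $q_0\mid d$, then this map is a bijection by Hensel's lemma.

Now put
\[S(t)=\sum_{(n,x)\in X(I,u;q)}e\!\left(\frac{t\,x^a}q\right),
\qquad\text{so that}\qquad
E(I,u;q)=\frac1q\sum_{t\bmod q}\left|S(t)\right|^4.\]
By this formula and Minkowski's inequality, the fourth root of an energy is subadditive under partitions of the underlying set. Let $H$ be the subgroup of $\mathbb Z/q\mathbb Z$ formed by the multiples of $q/q_0$. Separating the terms with $t\in H$ and using the above bijection with $d=q_0$, we get
\begin{equation}\label{splitting}
E(I,u;q)=\frac{q_0}q\,E(I,u;q_0)+V(I,u;q),\qquad
V(I,u;q)=\frac1q\sum_{t\notin H}\left|S(t)\right|^4.
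\end{equation}
When $q$ is square-full, we have $q_0\leqslant q^{1/2}$, and \eqref{trivial} yields
\begin{equation}\label{main-term}
\frac{q_0}q\,E(I,u;q_0)\ll q^\varepsilon\left(\frac{N^4}q+\frac{N^3}{q^{1/2}}\right)\ll q^\varepsilon\left(\frac{N^4}q+N^2\right).
\end{equation}
Hence both parts of Theorem \ref{main} will follow from the estimate
\begin{equation}\label{goal}
V(I,u;q)\ll P^2\,N^2\,q^\varepsilon.
\end{equation}

\section{Useful results on complete sums}

We need the method of stationary phase for square-full moduli. The following lemma is classical (cf.\ Section 12.3 in \cite{IK}), and we include the short proof.

\begin{lemma}\label{stationary}
Let $q>1$ be odd and square-full, and let $\Phi$ be a Laurent polynomial in $\nu$ variables with integer coefficients. Suppose that, for each prime $p\mid q$, the Hessian matrix $\Phi''$ is invertible modulo $p$ at every zero of $\nabla\Phi$ in $((\mathbb Z/p\mathbb Z)^\times)^\nu$. Then
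\[\sums_{x\bmod q}e\!\left(\frac{\Phi(x)}q\right)
=\left(\epsilon_q\sqrt q\right)^\nu\sums_{\substack{\xi\bmod q\\\nabla\Phi(\xi)\equiv0\ (\mathrm{mod}\ q)}}
\left(\frac{2^\nu\det\Phi''(\xi)}q\right)e\!\left(\frac{\Phi(\xi)}q\right).\]
The identity remains true if $x$ and $\xi$ are restricted to the same residue class modulo $q_0$.
\end{lemma}

\begin{proof}
Write $q=h^2\ell$ with $\ell$ square-free. As $q$ is square-full, we have $\ell\mid q_0\mid h$. Since $q\mid(h\ell)^2$,
\[\Phi(x+h\ell z)\equiv\Phi(x)+h\ell\,z\cdot\nabla\Phi(x)\pmod q.\]
Averaging over $z$ shows that the sum may be restricted to those $x$ with $\nabla\Phi(x)\equiv0\pmod h$. By Hensel's lemma, each such $x$ is congruent modulo $h$ to exactly one $\xi$ modulo $q$ with $\nabla\Phi(\xi)\equiv0\pmod q$.

Write $x=\xi+hz$ with $z$ modulo $h\ell$. Since $q\mid h^3$, we have $\Phi(x)\equiv\Phi(\xi)+h^2Q(z)\pmod q$, where $Q$ is the quadratic form with matrix $\overline2\,\Phi''(\xi)$. Diagonalising $Q$ modulo $\ell$ and evaluating the Gauss sums, we find
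\[\sum_{z\bmod h\ell}e\!\left(\frac{Q(z)}\ell\right)=\bigl(h\,\epsilon_\ell\sqrt\ell\bigr)^\nu\left(\frac{2^\nu\det\Phi''(\xi)}\ell\right).\]
Here $\epsilon_\ell=\epsilon_q$, and the Jacobi symbols modulo $\ell$ and $q$ agree on units. None of the substitutions changes $x$ modulo $q_0$, which gives the last assertion.
\end{proof}

Let $q>1$ be square-full and coprime to $ab(a-b)$. For a unit $t$ and an arbitrary integer $v$, put
\[G(t,v;q)=\sums_{x\bmod q}e\!\left(\frac{t\,x^a+v\,x^b}q\right).\]
The critical points of the phase are given by $a\,t\,x^a+b\,v\,x^b\equiv0$. At such a point the phase equals $(b-a)\,\overline b\,t\,x^a$, and its second derivative is the unit $a(a-b)\,t\,x^{a-2}$. Thus Lemma \ref{stationary} gives
\begin{equation}\label{G}
G(t,v;q)=\epsilon_q\sqrt q\sums_{\substack{x\bmod q\\v\equiv-a\overline b\,t\,x^{a-b}}}
\left(\frac{2a(a-b)\,t\,x^a}q\right)e\!\left(\frac{(b-a)\,\overline b\,t\,x^a}q\right).
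\end{equation}
In particular, $G(t,0;q)=0$. We shall separate the variables in \eqref{G} by the substitution
\begin{equation}\label{substitution}
t=t_0\,z^{a-b},\quad x=y\,\overline z,\qquad\text{under which}\qquad
t\,x^{a-b}=t_0\,y^{a-b},\quad t\,x^a=t_0\,z^{-b}\,y^a.
\end{equation}

\section{Poisson summation for fourth moments}

Our aim in this section is to bound $V(I,u;q)$ by energies for the dual pair. We begin with sums of the complete sums $G$.

\begin{lemma}\label{dual-moment}
Let $q>1$ be square-full and coprime to $ab(a-b)$, and let $(v,q)=1$. Let $J$ be an interval of at most $M$ integers, and let $\left|c_m\right|\leqslant1$ for $m\in J$. Then
\[\sums_{t\bmod q}\Biggl|\sum_{m\in J}c_m\,G(t,vm;q)\Biggr|^4\ll q^{3+\varepsilon}\,E_{a,a-b}(M;q).\]
\end{lemma}

\begin{proof}
Every unit $t$ can be written as $t_0\,z^{a-b}$, where $z$ is a unit and $t_0$ is one of $O(q^\varepsilon)$ coset representatives. Fix $t_0$, and put
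\[u'=-a\,\overline{bv}\,t_0,\qquad\tau=(b-a)\,\overline b\,t_0\,z^{-b}.\]
By \eqref{G} and \eqref{substitution},
\[\Biggl|\sum_{m\in J}c_m\,G(t,vm;q)\Biggr|
=\sqrt q\,\Biggl|\sum_{(m,y)\in X_{a,a-b}(J,u';q)}c_m\left(\frac{y^a}q\right)e\!\left(\frac{\tau\,y^a}q\right)\Biggr|.\]
The right-hand side depends on $z$ only through $\tau$, and each $\tau$ comes from $O(q^\varepsilon)$ values of $z$. We take fourth powers and extend the summation to all $\tau$ modulo $q$. By orthogonality, the result is at most $q^3\,E_{a,a-b}(J,u';q)$.
\end{proof}

\begin{lemma}\label{recursion}
Let $q>1$ be square-full and coprime to $ab(a-b)$, and let $I$ be an interval of $N\geqslant q^{1/2}$ integers. Then
\[V_{a,b}(I,u;q)\ll q^\varepsilon\,N^2\,\sup_{d,M}\frac{E_{a,a-b}(M;d)}{M^2},\]
where $d$ runs over the square-full divisors of $q$, and $M$ over the real numbers with
\[1\leqslant M\leqslant d^{1/2}\qquad\text{and}\qquad M\leqslant\max(1,q/N).\]
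\end{lemma}

\begin{proof}
Let $t\notin H$. Let $d$ be the square-full part of the denominator of $t/q$ in lowest terms, so that $d>1$. Let $s$ be the product of the primes which divide $q$ but not $d$. Then
\[\frac tq\equiv\frac{t_1}s+\frac{t_2}d\pmod1\]
for some residue $t_1$ modulo $s$ and some unit $t_2$ modulo $d$. Since $q$ is square-full, we have
\begin{equation}\label{s-squared}
s^2d\mid q.
\end{equation}
There are $O(q^\varepsilon)$ possibilities for $d$, and we estimate the contribution of each one.

As $q_0\mid sd$, we may replace $X(I,u;q)$ by $X(I,u;sd)$ in $S(t)$. The Chinese remainder theorem then gives
\[S(t)=\sums_{y\bmod s}e\!\left(\frac{t_1\,y^a}s\right)S_y(t_2),\qquad
S_y(t_2)=\sum_{\substack{n\in I\\n\equiv uy^b\ (\mathrm{mod}\ s)}}\ \sums_{\substack{x\bmod d\\n\equiv ux^b\ (\mathrm{mod}\ d)}}e\!\left(\frac{t_2\,x^a}d\right).\]
By the Cauchy--Schwarz inequality $\left|S(t)\right|^2\leqslant s\sum_y\left|S_y(t_2)\right|^2$, and by orthogonality $\sum_{t_1}\left|S(t)\right|^2\ll q^\varepsilon s\sum_y\left|S_y(t_2)\right|^2$. Multiplying these and using the Cauchy--Schwarz inequality once more, we obtain
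\begin{equation}\label{small-primes}
\sum_{t_1\bmod s}\left|S(t)\right|^4\ll q^\varepsilon\,s^3\sums_{y\bmod s}\left|S_y(t_2)\right|^4.
\end{equation}

Next we complete the sum $S_y(t_2)$. The integers $n$ in its outer sum are of the form $n_0+s\ell$ with $0\leqslant\ell<L$. Here $L\leqslant N/s+1\leqslant2N/s$, because $s\leqslant q^{1/2}\leqslant N$. We detect the congruence modulo $d$ by averaging $e(m\,\overline s\,(ux^b-n)/d)$ over $\left|m\right|<d/2$. Since $G(t_2,0;d)=0$, this gives
\[S_y(t_2)=\sum_{0<\left|m\right|<d/2}c_m\,G(t_2,\overline s\,u\,m;d),\qquad
c_m=\frac1d\sum_{0\leqslant\ell<L}e\!\left(-\frac{m\,(\overline s\,n_0+\ell)}d\right).\]
The coefficients $c_m$ do not depend on $t_2$. With $M=\max(1,sd/N)$, they satisfy
\[\left|c_m\right|\leqslant\min\!\left(\frac{2N}{sd},\frac1{2\left|m\right|}\right)\ll\frac1{M+\left|m\right|}.\]
Cut the positive and the negative values of $m$ into consecutive intervals of $\lfloor M\rfloor$ integers, the last ones possibly shorter. On the $j$th interval from the origin we have $c_m\ll1/(jM)$. Lemma \ref{dual-moment} and Minkowski's inequality now give
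\[\sums_{t_2\bmod d}\left|S_y(t_2)\right|^4\ll q^\varepsilon\,d^3\,M^{-4}\,E_{a,a-b}(M;d).\]
Combining this with \eqref{small-primes}, we see that the contribution of $d$ to $V(I,u;q)$ is
\[\ll q^\varepsilon\,\frac{s^4d^3}{q\,M^4}\,E_{a,a-b}(M;d)
=q^\varepsilon\cdot\frac{s^2d}q\cdot\left(\frac{sd}M\right)^2\cdot\frac{E_{a,a-b}(M;d)}{M^2}.\]
Here $s^2d/q\leqslant1$ by \eqref{s-squared}, and $sd/M\leqslant N$. Finally, \eqref{s-squared} also gives $(sd/N)^2\leqslant qd/N^2\leqslant d$ and $sd/N\leqslant q/N$, so $M$ lies in the required range.
\end{proof}

\section{Proofs of the energy bounds}

\begin{proof}[Proof of Theorem \ref{main}]
Let us call $\theta\in(0,1]$ admissible if, for both the pair $(a,b)$ and its dual and for every $\varepsilon>0$,
\[E(N;q)\ll_\theta q^\varepsilon\,P^2\,N^{2+\theta}\]
whenever $q$ is square-full and coprime to $ab(a-b)$, no prime factor of $q$ exceeds $P$, and $1\leqslant N\leqslant q^{1/2}$. By \eqref{trivial}, the value $\theta=1$ is admissible.

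Suppose that $\theta$ is admissible. Lemma \ref{recursion} then shows that, for either pair and for every interval $I$ of $N$ integers,
\begin{equation}\label{long}
V(I,u;q)\ll_\theta q^\varepsilon\,P^2\,N^2\max(1,q/N)^\theta\qquad\text{if }N\geqslant q^{1/2}.
\end{equation}
This also holds for $q=1$, when the left-hand side vanishes. We claim that $\eta=\theta/(1+\theta)$ is admissible.

Let $I$ have $N\leqslant q^{1/2}$ elements, and let $d$ be the largest square-full divisor of $q$ with $d\leqslant N^{2-\eta}$. Then
\[P^{-2}\,N^{2-\eta}\leqslant d\leqslant N^{2-\eta}.\]
The lower bound is clear if $d=q$. Otherwise, take a prime $p\mid q/d$. One of $dp$ and $dp^2$ is a square-full divisor of $q$, and so it exceeds $N^{2-\eta}$.

We use \eqref{monotone} to pass to the modulus $d$. Since $N\geqslant d^{1/2}$, we may apply \eqref{splitting}, \eqref{main-term} and \eqref{long} with $d$ in place of $q$. This gives
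\[E(I,u;q)\ll_\theta q^\varepsilon\left(\frac{N^4}d+N^2+P^2\,N^{2+(1-\eta)\theta}\right)\ll q^\varepsilon\,P^2\,N^{2+\eta},\]
because $(1-\eta)\,\theta=\eta$. This proves the claim.

It follows by induction that $\theta=1/j$ is admissible for every positive integer $j$. Choose $j\geqslant1/\varepsilon$. Then \eqref{goal} follows from \eqref{long} if $N\geqslant q^{1/2}$, and from the inequality $V(I,u;q)\leqslant E(I,u;q)$ if $N\leqslant q^{1/2}$.
\end{proof}

Corollary \ref{hooley} follows from \eqref{goal} with $(a,b)=(-1,1)$ and $u=1$, since $H$ contains no units when $q>1$ is square-full.

\begin{proof}[Proof of Corollary \ref{roots}]
Partition the set of square roots into the subsets $Y_g$ on which $(y^2,q)=g$. There are $O(q^\varepsilon)$ of these, so it is enough to bound the energy of each non-empty $Y_g$. If $y\in Y_g$ and $y^2\equiv jm\pmod q$ with $1\leqslant m\leqslant N$, then $g\mid m$. In particular $g\leqslant N$.

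Let $q_1$ be the product of those prime powers $p^r\,\|\,q$ which divide $g$. Every other prime $p\mid q$ occurs in $g$ with twice its exponent in $y$. Hence $g=q_1f^2$ for some integer $f$, the number $Q=q/g$ is coprime to $q_1$, and $y/f$ is coprime to $Q$ for $y\in Y_g$. Put $h=\prod_{p^r\|q_1}p^{\lceil r/2\rceil}$, and let $\Gamma$ be the subgroup of $\mathbb Z/q\mathbb Z$ formed by the multiples of $hf$. Then $Y_g\subseteq\Gamma$, and the homomorphism
\[\Gamma\longrightarrow\mathbb Z/Q\mathbb Z,\qquad y\longmapsto y/f,\]
has a kernel of order $q/(hfQ)=q_1f/h\leqslant g^{1/2}$. It maps $y\in Y_g$ to a unit $z$ with $z^2\equiv j\,q_1\,(m/g)\pmod Q$. Each solution of \eqref{energy} modulo $Q$ in the image lifts to at most $g^{3/2}$ solutions in $Y_g$. Therefore the energy of $Y_g$ is at most $g^{3/2}\,E_{1,2}(N/g;Q)$.

Since $q$ is square-full, a prime which divides $Q$ exactly once must divide $f$. So the square-full part of $Q$ is at least $Q/f\geqslant q\,g^{-3/2}$. By \eqref{monotone} and Theorem \ref{main},
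\[g^{3/2}\,E_{1,2}(N/g;Q)\ll q^\varepsilon\,g^{3/2}\left(\frac{N^4}{g^{5/2}\,q}+\frac{P^2N^2}{g^2}\right)
\leqslant q^\varepsilon\left(\frac{N^4}q+P^2N^2\right).\qedhere\]
\end{proof}

\section{Powers of a fixed prime}

To prove Theorem \ref{logarithm} we lower the modulus by one factor of $p$ at a time. There are then about $\log q$ steps, and we cannot afford to lose a constant factor in any of them. For this reason we use the weight $W(x)=e^{-\pi x^2}$, which is positive and equal to its own Fourier transform.

Fix a prime $p\nmid ab(a-b)$. Let $u$ be a $p$-adic unit. For an integer $n\equiv u\pmod p$, let $x_n$ be the unique solution of $n=u\,x_n^b$ in $1+p\mathbb Z_p$. For $j\geqslant1$, $N>0$ and real $A$ and $B$, put
\[F(t)=\sum_{n\equiv u\ (\mathrm{mod}\ p)}W\!\left(\frac{n-A}N\right)e(Bn)\,e\!\left(\frac{t\,x_n^a}{p^j}\right).\]
We define
\[T_j(N)=\sup\frac1{N^2\,p^j}\sum_{t\bmod p^j}\left|F(t)\right|^4,\qquad
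D_j(N)=\sup\frac1{N^2\,p^{j-1}}\sum_{\substack{t\bmod p^j\\t\equiv t_0\ (\mathrm{mod}\ p)}}\left|F(t)\right|^4.\]
The suprema are taken over all $u$, $A$ and $B$, over all $t_0$ coprime to $p$, and over the pair $(a,b)$ and its dual. Since $\left|F(t)\right|\leqslant1+N$, we have
\begin{equation}\label{crude}
T_j(N),\,D_j(N)\leqslant16\max(N^2,N^{-2}).
\end{equation}

\begin{lemma}\label{exact}
For $j\geqslant2$ and $N>0$, we have
\begin{align}
\max\bigl(T_j(N),D_j(N)\bigr)&\leqslant T_{j-1}(N),\label{exact1}\\
T_j(N)&\leqslant\left(1-\frac1p\right)D_j(N)+\frac1p\,T_{j-1}(N),\label{exact2}\\
D_j(N)&\leqslant D_j(p^j/N).\label{exact3}
\end{align}
\end{lemma}

\begin{proof}
The average of $e(t\lambda/p^j)$ over $t$ in any residue class modulo $p$ has absolute value $1$ if $p^{j-1}\mid\lambda$, and vanishes otherwise. So the average of $\left|F(t)\right|^4$ over such a class is at most
\[\sum_{x_{n_1}^a+x_{n_2}^a\equiv x_{n_3}^a+x_{n_4}^a\ (\mathrm{mod}\ p^{j-1})}\ \prod_{i=1}^4W\!\left(\frac{n_i-A}N\right).\]
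This is the mean fourth power of the corresponding sum with modulus $p^{j-1}$ and $B=0$, and \eqref{exact1} follows. Splitting the sum in $T_j(N)$ into the $p-1$ reduced classes and the class $t\equiv0\pmod p$, and using the same bound for the latter, gives \eqref{exact2}.

To prove \eqref{exact3}, write $q=p^j$ and $M=q/N$. Poisson summation modulo $q$ gives
\[F(t)=\frac Nq\,e(AB)\sum_{m\in\mathbb Z}W\!\left(\frac{m-qB}M\right)e\!\left(-\frac{Am}q\right)
\sum_{\substack{x\bmod q\\x\equiv1\ (\mathrm{mod}\ p)}}e\!\left(\frac{t\,x^a+m\,u\,x^b}q\right).\]
By Lemma \ref{stationary}, the inner sum is given by \eqref{G} with $v=mu$ and with the extra condition $x\equiv1\pmod p$. For $t\equiv t_0\pmod p$, the Jacobi symbol there depends only on $t_0$.

We now make the substitution \eqref{substitution} with $y\equiv z\equiv1\pmod p$. Then $z$ modulo $q$ is uniquely determined by $t$, and the critical point is given by $m\equiv u'\,y^{a-b}\pmod q$, where $u'=-a\,t_0/(bu)$. Hence
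\[\left|F(t)\right|=\frac N{\sqrt q}\left|F^*(\tau)\right|,\qquad\tau=(b-a)\,\overline b\,t_0\,z^{-b},\]
where $F^*$ is the sum of the same type for the dual pair, with $(u,N,A,B)$ replaced by $(u',M,qB,-A/q)$. The map $t\mapsto\tau$ is a bijection between two reduced classes modulo $p$ in $\mathbb Z/q\mathbb Z$. Since $N^{-2}(N/\sqrt q)^4=M^{-2}$, we obtain \eqref{exact3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logarithm}]
Put $K=32p^2$. We show by induction on $j$ that
\begin{equation}\label{induction}
T_j(N)\leqslant K\left(\frac{N^2}{p^{j+1}}+j\right)\qquad\text{for all }N\geqslant1.
\end{equation}
For $j=1$ this follows from \eqref{crude}. Let $j\geqslant2$. If $N^2\leqslant p^j$, then \eqref{exact1} and the induction hypothesis give $T_j(N)\leqslant T_{j-1}(N)\leqslant Kj$.

Assume then that $N^2>p^j$. For $2\leqslant i\leqslant j$, the number $M=p^i/N$ satisfies $M^2\leqslant p^i$. If $M\geqslant1$, then \eqref{exact3}, \eqref{exact1} and the induction hypothesis give
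\[D_i(N)\leqslant D_i(M)\leqslant T_{i-1}(M)\leqslant Ki.\]
If $M<1$, then \eqref{exact3} and \eqref{crude} give $D_i(N)\leqslant16\,N^2p^{-2i}$. Iterating \eqref{exact2}, we get
\[T_j(N)\leqslant p^{1-j}\,T_1(N)+\sum_{i=2}^j\left(1-\frac1p\right)p^{i-j}\,D_i(N).\]
The coefficients of the $D_i(N)$ add up to less than $1$. Therefore
\[T_j(N)\leqslant16\,N^2p^{1-j}+Kj+16\,N^2p^{-j}\sum_{i\geqslant2}p^{-i}\leqslant32\,N^2p^{1-j}+Kj,\]
which is \eqref{induction}.

Now partition $X(I,u;p^r)$ into $p-1$ parts according to the class of $x$ modulo $p$. Multiplying $x$ by a fixed unit only changes $u$, so in each part we may assume that $x\equiv1\pmod p$. Take $A\in I$ and $B=0$. The weight is then at least $e^{-\pi}$ on $I$, and so the energy of each part is $\ll N^2\,T_r(N)$. The stated bound follows from \eqref{induction}.

For the last assertion, take $(a,b)=(2,1)$, $u=1$ and $I=\{1,\ldots,N\}$, where $N=\lfloor q^{1/2}\rfloor$ is large. Consider the Gaussian integers $z\equiv1+i$ and $w\equiv1\pmod p$ such that $w$ has coprime coordinates and
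\[\left|\arg z-\pi/4\right|<\pi/8,\qquad\left|\arg w\right|<\pi/8,\qquad\left|zw\right|\leqslant N.\]
There are $\gg_pN^2\log N$ such pairs. Setting $n_1+in_2=zw$ and $n_3+in_4=z\overline w$, where the bar is complex conjugation, gives a solution of $n_1^2+n_2^2=n_3^2+n_4^2$ in elements of $I$ coprime to $p$. These solutions are distinct, because $w/\overline w$ determines $w$.
\end{proof}

\section{Binary congruences and bilinear forms}

\begin{proof}[Proof of Corollary \ref{binary}]
We take $b=u=1$. The claim is trivial for $N<q^{1/2}$, so we may assume that $N\geqslant q^{1/2}\geqslant q_0$. The number of representations of $\lambda$ is
\[R(\lambda)=\frac1q\sum_{t\bmod q}S(t)^2\,e\!\left(-\frac{t\lambda}q\right).\]
Let $R_0(\lambda)$ be the contribution of $t\in H$. This is $q_0/q$ times the number of representations of $\lambda$ modulo $q_0$. Each class modulo $q_0$ contains at least $N/(2q_0)$ elements of $I$, and so
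\[R_0(\lambda)\geqslant\frac{N^2}{4q}\prod_{p\mid q}\frac{\nu_p(\lambda)}p,\]
where $\nu_p(\lambda)$ is the number of solutions of $x^a+y^a\equiv\lambda\pmod p$ in units.

If $p\nmid\lambda$, then $\nu_p(\lambda)=p+O(p^{1/2})$ by the standard evaluation in terms of Jacobi sums. If $p\mid\lambda$, then $\nu_p(\lambda)$ is a multiple of $p-1$ by homogeneity. Thus $\nu_p(\lambda)\gg p$ whenever $\nu_p(\lambda)\neq0$, and $R_0(\lambda)\gg N^2q^{-1-\varepsilon}$ for all the residues under consideration. On the other hand, Parseval's identity and \eqref{goal} give
\[\sum_{\lambda\bmod q}\left|R(\lambda)-R_0(\lambda)\right|^2=V(I,1;q)\ll P^2N^2q^\varepsilon.\]
Hence $R(\lambda)$ vanishes for only $O(P^2q^{2+\varepsilon}N^{-2})$ of these residues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
We may assume that $q>1$. The critical points of the phase of $\Kl_k(n;q)$ are the points $(y,\ldots,y)$, where $y$ is a unit with $y^k\equiv n$. The Hessian determinant at such a point is $k\,y^{1-k}$. So Lemma \ref{stationary} gives the well-known formula
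\[\Kl_k(n;q)=\gamma\sums_{\substack{y\bmod q\\y^k\equiv n\ (\mathrm{mod}\ q)}}\left(\frac yq\right)^{k-1}e\!\left(\frac{ky}q\right),\]
where $\left|\gamma\right|=1$ and $\gamma$ does not depend on $n$. In particular, only $m$ and $n$ coprime to $q$ contribute to the bilinear form.

We take $(a,b)=(1,k)$, and split the ranges of $m$ and $n$ into $O(q^\varepsilon)$ cosets of the subgroup of $k$th powers. On a fixed pair of cosets, write $m\equiv u\,x_m^k$ and $n\equiv v\,z_n^k$. The $k$th roots of $cmn$ are then the residues $\rho\,x_m\,z_n$ with $\rho^k\equiv cuv$, and the Jacobi symbols can be absorbed into $\alpha_m$ and $\beta_n$. It is therefore enough to show that, for every unit $h$, the matrix
\[\mathcal A=\left(e\!\left(\frac{h\,x\,z}q\right)\right)_{(m,x)\in X(I,u;q),\ (n,z)\in X(J,v;q)}\]
satisfies
\begin{equation}\label{norm}
\left\|\mathcal A\right\|^4\ll q^\varepsilon\,MN\left(M+N+P^2q^{1/2}\right).
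\end{equation}

Let $S$ and $S'$ be the exponential sums attached to $X(I,u;q)$ and $X(J,v;q)$, and let $R(\mu)$ be the number of pairs of elements $(n,z),(n',z')\in X(J,v;q)$ with $z-z'\equiv\mu\pmod q$. Then
\[\left\|\mathcal A\right\|^4\leqslant\operatorname{tr}\bigl((\mathcal A^*\mathcal A)^2\bigr)=\sum_{\mu\bmod q}R(\mu)\left|S(h\mu)\right|^2.\]

We first consider $\mu\in H$. Since $N\leqslant q$, an element of $X(J,v;q)$ is determined by its second coordinate, so that $R(\mu)\ll q^\varepsilon N$. By orthogonality, $\sum_{\mu\in H}\left|S(h\mu)\right|^2$ is $q_0$ times the number of pairs in $X(I,u;q)$ with $x\equiv x'\pmod{q_0}$. Such pairs have $m\equiv m'\pmod{q_0}$, and so there are $\ll q^\varepsilon M(1+M/q_0)$ of them. Thus the terms with $\mu\in H$ contribute $\ll q^\varepsilon MN(M+q_0)$.

For the remaining terms we write
\[R(\mu)=\frac1q\sum_{t\bmod q}\left|S'(t)\right|^2e\!\left(-\frac{t\mu}q\right)=R_0(\mu)+R_1(\mu),\]
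where $R_0$ comes from $t\in H$ and $R_1$ from $t\notin H$. The preceding count, applied to $S'$, shows that $R_0(\mu)\ll q^{\varepsilon-1}N(N+q_0)$. Since $M\leqslant q$, we have $\sum_{\mu\bmod q}\left|S(h\mu)\right|^2\ll q^{1+\varepsilon}M$. So $R_0$ contributes $\ll q^\varepsilon MN(N+q_0)$.

Finally, $\sum_\mu\left|R_1(\mu)\right|^2=V(J,v;q)$ by Parseval's identity. The Cauchy--Schwarz inequality and \eqref{goal} then give
\[\sum_{\mu\notin H}\left|R_1(\mu)\right|\left|S(h\mu)\right|^2
\leqslant\bigl(V(J,v;q)\cdot q\,V(I,u;q)\bigr)^{1/2}\ll q^{1/2+\varepsilon}\,P^2\,MN.\]
As $q_0\leqslant q^{1/2}$, these three estimates prove \eqref{norm}.
\end{proof}

\end{document}
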